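\documentclass{article}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Qbar{\overline{\mathbb{Q}}}
\newcommand\IQ{\mathbb{Q}}
\DeclareMathOperator{\Gal}{Gal}
\numberwithin{equation}{section}

\begin{document}

\title{On the Northcott property for composita of solvable extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Checcoli and Widmer that every sequence of finite solvable groups is realized by linearly disjoint Galois extensions of $\IQ$ whose compositum has the Northcott property. It is deduced from the classical theorems of Northcott and Shafarevich by the pigeonhole principle, without discriminants, ramification, splitting conditions or height estimates.

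We also include a direct proof of their theorem on extensions of finite exponent.
\end{abstract}

\section{Introduction}
Let $h$ be the absolute logarithmic Weil height on $\Qbar$. Following Bombieri and Zannier \cite{BZ}, one says that a subfield of $\Qbar$ has the \emph{Northcott property}, or \emph{property (N)}, if for each $T>0$ only finitely many of its elements have height less than $T$.

Number fields have property (N), by Northcott's theorem. The first examples of infinite degree were found in \cite{BZ}, and many more by Widmer \cite{W11}. The subject of this note is the following result (Theorem 4 in \cite{CW}), which produces examples with a prescribed Galois group.

\begin{introthm}[Checcoli-Widmer, 2013]\label{main}
For any finite solvable groups $G_1,G_2,\ldots$ there are finite Galois extensions $K_1,K_2,\ldots$ of $\IQ$ in $\Qbar$ such that:
\begin{itemize}
\item $\Gal(K_m/\IQ)\cong G_m$ for all $m$;
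\item $K_1\cdots K_m\cap K_{m+1}=\IQ$ for all $m$;
\item the field generated by all the $K_m$ has property (N).
\end{itemize}
\end{introthm}

The first item on its own is Shafarevich's theorem, so every proof has to use or reprove that theorem. The issue is how to obtain property (N), and we know of two proofs in the literature.

Checcoli and Widmer construct an infinite disjoint family of realizations of each group. Using Hermite's theorem and a bound for the exponent of a prime in a discriminant, they select a realization in which every subfield other than $\IQ$ is ramified at a very large prime. They then estimate the relative discriminants of all intermediate fields at each step of the resulting tower, and conclude by Widmer's criterion (Theorem 3 in \cite{W11}), which rests on a height inequality of Silverman.

Checcoli and Fehm gave a second proof (Theorem 1.2 and Corollary 1.3 in \cite{CF21}), which also yields local information on the compositum. It requires a refinement of Shafarevich's theorem with prescribed split primes, Chebotarev's density theorem, and the height bound of Bombieri and Zannier for fields with finite local degrees.

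Both arguments force heights to be large by controlling the behaviour of primes in the fields $K_m$. This suggests a question.
\begin{enumerate}[]
\item \textbf{Question}: Does Theorem \ref{main} follow from Northcott's theorem and the mere existence of Galois extensions with given solvable group?
\end{enumerate}
In Section \ref{proof_main} we show that it does. The degree of $K_1\cdots K_m$ is known before $K_m$ is chosen, so the numbers of small height that might appear in this field form a finite set known in advance. We adjoin all of them to $K_1\cdots K_{m-1}$, and take $K_m$ disjoint from the number field so obtained. This one condition gives both the second and the third item of the theorem.

The closest earlier argument is in Section 4 of Checcoli and Fehm's later paper \cite{CF24}, and the idea of replacing Widmer's criterion by Northcott's theorem belongs to them. They construct pseudo algebraically closed fields with property (N) by choosing each step of a tower from an infinite linearly disjoint family, which Hilbert's irreducibility theorem supplies over the preceding field. They do not treat Theorem \ref{main} there. Our proof applies their idea in a different form: adjoining the small numbers removes the need to build an infinite family over each field of the tower. Two other ingredients are also borrowed. Realizing a power $G^n$ to obtain disjoint realizations of $G$ is a standard device, used in Lemma 3.2 of \cite{CW} and Corollary 2.3 of \cite{CF21}. Testing property (N) on the new elements at each step of a tower is Proposition 1 of \cite{W11}.

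\medskip

The paper \cite{CW} contains one more general theorem on property (N) (Theorem 3 there), independent of the one above. For a field $K\subseteq\Qbar$ and an integer $d\geq1$, let $K^{(d)}$ be the field generated by the extensions of $K$ of degree at most $d$. Let ${K^{(d)}}_{\mathrm{ab}}$ be its largest subfield that is abelian over $\IQ$.

\begin{introthm}[Checcoli-Widmer, 2013]\label{exponent}
Let $K\subseteq\Qbar$ be Galois over $\IQ$. Then so is $K^{(d)}$. If $\Gal(K/\IQ)$ has finite exponent $b$, then the exponent of $\Gal(K^{(d)}/\IQ)$ divides $d!\,b$, and ${K^{(d)}}_{\mathrm{ab}}$ has property (N).
\end{introthm}

In \cite{CW} the last assertion is reduced, through two results on local degrees, to Theorem 1 of \cite{BZ}. As a complement, Section \ref{proof_exponent} gives a direct proof that uses none of these three results. No novelty is claimed for its method. Bounding the ramified primes is the strategy of \cite{BZ} and \cite{W23} (see also Kala \cite{Kala}), and the estimate we use is a case of Lemma 2.2 of Amoroso, David and Zannier \cite{ADZ}. Section \ref{remarks} records two extensions of Theorem \ref{main}.

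\section{Proof of Theorem \ref{main}}\label{proof_main}
We write $\deg\alpha=[\IQ(\alpha):\IQ]$. The two classical theorems we need are the following (see Theorem 1.6.8 in \cite{BG} and Theorem 9.6.1 in \cite{NSW}).

\begin{theorem}[Northcott, 1949]\label{northcott}
For all real $D$ and $T$, only finitely many $\alpha\in\Qbar$ satisfy $\deg\alpha\leq D$ and $h(\alpha)<T$.
\end{theorem}

\begin{theorem}[Shafarevich, 1954]\label{shafarevich}
Every finite solvable group is the Galois group of a Galois extension of $\IQ$.
\end{theorem}

From Galois theory we recall that a number field $F$ has finitely many subfields, and that a finite Galois extension $K/\IQ$ with $K\cap F=\IQ$ is linearly disjoint from $F$: a $\IQ$-basis of $K$ remains linearly independent over $F$.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{northcott}, for each $m\geq1$ the set
$$S_m=\{\alpha\in\Qbar \mid \deg\alpha\leq|G_1|\cdots|G_m|,\ h(\alpha)<m\}$$
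is finite. We choose the fields $K_m$ one at a time, writing $L_0=\IQ$ and $L_m=K_1\cdots K_m$.

Given $L_{m-1}$, consider the number field $F=L_{m-1}(S_m)$, and let $n$ be an integer larger than the number of its subfields. By Theorem \ref{shafarevich} there is a Galois extension of $\IQ$ with group $G_m^n$. Let $E_1,\ldots,E_n$ be the fixed fields of the kernels of the $n$ projections $G_m^n\to G_m$. Each $E_i$ is Galois over $\IQ$ with group $G_m$, and $E_i\cap E_j=\IQ$ for $i\neq j$, because any two of the kernels generate $G_m^n$. By the pigeonhole principle $E_i\cap F=E_j\cap F$ for some $i\neq j$, and this field lies in $E_i\cap E_j=\IQ$. We put $K_m=E_i$, so that
\begin{equation}\label{disjoint}
K_m\cap F=\IQ.
\end{equation}
Since $L_{m-1}\subseteq F$, the first two items of the theorem hold.

We claim that
\begin{equation}\label{descent}
\alpha\in L_m\ \text{ and }\ h(\alpha)<m\quad\Longrightarrow\quad\alpha\in L_{m-1}.
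\end{equation}
Indeed, $[L_m:\IQ]\leq|G_1|\cdots|G_m|$, so $\alpha\in S_m\subseteq F$. Take a $\IQ$-basis $1,\omega_2,\ldots,\omega_g$ of $K_m$ and write
$$\alpha=a_1+a_2\omega_2+\cdots+a_g\omega_g\qquad\text{with } a_1,\ldots,a_g\in L_{m-1}\subseteq F.$$
By (\ref{disjoint}) the basis is linearly independent over $F$. Hence $\alpha=a_1\in L_{m-1}$.

Finally, let $T$ be a positive integer and let $\alpha\in\bigcup_m L_m$ have height less than $T$. By (\ref{descent}), the least $m\geq0$ with $\alpha\in L_m$ is smaller than $T$. Thus $\alpha$ lies in the finite set $S_T$, and the compositum $\bigcup_mL_m$ has property (N).
\end{proof}

\section{Proof of Theorem \ref{exponent}}\label{proof_exponent}
Here we use Theorem \ref{northcott}, the product formula, the cyclicity of tame inertia groups, and the following result (Chapter III, Theorem 2.13 in \cite{Neu}).

\begin{theorem}[Hermite-Minkowski]\label{hermite}
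Only finitely many number fields of given degree are unramified at all primes outside a given finite set.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{exponent}]
An automorphism $\tau$ of $\Qbar$ maps $K$ onto itself, so it permutes the extensions of $K$ of degree at most $d$. Hence $K^{(d)}/\IQ$ is Galois. Suppose that $\Gal(K/\IQ)$ has exponent $b$, and put $n=d!\,b$. Then $\tau^b$ fixes $K$ pointwise and permutes the roots of each nonzero polynomial over $K$ of degree at most $d$. So $\tau^n$ fixes all these roots and is the identity on $K^{(d)}$.

Now let $T>0$ and let $\alpha\in{K^{(d)}}_{\mathrm{ab}}$ satisfy $h(\alpha)<T$. The field $M=\IQ(\alpha)$ is abelian over $\IQ$, of exponent dividing $n$. Suppose that a prime $p>n$ ramifies in $M$. As $M/\IQ$ is abelian, all places $v\mid p$ have the same inertia group. As $p\nmid[M:\IQ]$, this group is cyclic, so the ramification index is at most $n$. Let $\sigma\neq1$ belong to this group, and note that $\sigma\alpha\neq\alpha$.

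Normalize each $|\cdot|_v$ to extend a standard absolute value of $\IQ$. For $v\mid p$ and $x\in M$ with $|x|_v\leq1$ we have $|x-\sigma x|_v<1$, and therefore $|x-\sigma x|_v\leq p^{-1/n}$. Taking $x=\alpha$ or $x=1/\alpha$ gives
$$|\alpha-\sigma\alpha|_v\leq c_v\max\{1,|\alpha|_v\}\max\{1,|\sigma\alpha|_v\}$$
with $c_v=p^{-1/n}$. By the triangle inequality the same bound holds with $c_v=2$ at the infinite places and with $c_v=1$ at all remaining places. Take logarithms and sum with weights $[M_v:\IQ_v]/[M:\IQ]$. Since $h(\sigma\alpha)=h(\alpha)$, the product formula yields
$$0\leq\log2-\frac{\log p}{n}+2h(\alpha).$$
Thus every prime that ramifies in $M$ is less than $B=2^n\exp(2nT)$; for $p\leq n$ this is trivial.

The field $M$ is generated by its cyclic subfields, which have degree at most $n$ and are unramified at the primes $p\geq B$. By Theorem \ref{hermite}, all fields with these two properties lie in one number field, depending only on $n$ and $T$. This field contains $\alpha$, so Theorem \ref{northcott} leaves finitely many possibilities for $\alpha$.
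\end{proof}

\section{Some remarks on the proof of Theorem \ref{main}}\label{remarks}

\begin{remark}
Solvability was used only to realize the powers $G_m^n$. Hence, for a class of finite groups closed under finite direct products, the conclusion of Theorem \ref{main} holds for all sequences in the class if and only if every group in the class is a Galois group over $\IQ$.
\end{remark}

\begin{remark}
The only property of $h$ used in Section \ref{proof_main} is Theorem \ref{northcott}, so $h$ may be replaced by any real-valued function on $\Qbar$ with the same finiteness property. One such function is $h(\alpha)-f(\deg\alpha)$, for an arbitrary $f:\mathbb{N}\to\mathbb{R}$. Thus, however fast $f$ grows, the fields $K_m$ can be chosen so that $h(\alpha)\geq f(\deg\alpha)$ for all but finitely many $\alpha$ in their compositum.
\end{remark}

\begin{thebibliography}{11}
\bibitem{ADZ} F. Amoroso, S. David, U. Zannier, \textit{On fields with Property (B)}. Proc. Amer. Math. Soc. 142 (2014), no. 6, 1893-1910.
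\bibitem{BG} E. Bombieri, W. Gubler, \textit{Heights in Diophantine Geometry}. Cambridge University Press, 2006.
\bibitem{BZ} E. Bombieri, U. Zannier, \textit{A note on heights in certain infinite extensions of $\IQ$}. Rend. Mat. Acc. Lincei 12 (2001), 5-14.
\bibitem{CF21} S. Checcoli, A. Fehm, \textit{On the Northcott property and local degrees}. Proc. Amer. Math. Soc. 149 (2021), 2403-2414.
\bibitem{CF24} S. Checcoli, A. Fehm, \textit{On Widmer's criteria for the Northcott property}. arXiv:2401.03730 (2024).
\bibitem{CW} S. Checcoli, M. Widmer, \textit{On the Northcott property and other properties related to polynomial mappings}. Math. Proc. Cambridge Philos. Soc. 155 (2013), no. 1, 1-12; arXiv:1111.5060.
\bibitem{Kala} S. Kala, \textit{On the Northcott property for infinite nonabelian extensions}. arXiv:2612.42887.
\bibitem{Neu} J. Neukirch, \textit{Algebraic Number Theory}. Springer, 1999.
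\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, \textit{Cohomology of Number Fields}, second edition. Springer, 2008.
\bibitem{W11} M. Widmer, \textit{On certain infinite extensions of the rationals with Northcott property}. Monatsh. Math. 162 (2011), no. 3, 341-353.
\bibitem{W23} M. Widmer, \textit{On the Northcott property for infinite extensions}. Essential Number Theory 2 (2023), no. 1; arXiv:2310.11337.
\end{thebibliography}

\end{document}
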